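# Dividing paths by n: an elementary proof of Roitman's theorem for singular complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri-Viale, Pedrini and Weibel proved that the Abel–Jacobi map of a reduced complex projective surface is an isomorphism on torsion. We give a short proof that uses no K-theory, no étale or motivic cohomology, and no Lefschetz theorem. It does not assume the smooth or the normal case. The class of a moving smooth point can locally be divided by $n$, uniquely up to a constant. The monodromy of this division is the inverse of the Abel–Jacobi map on torsion.

## 1. Introduction

Let $X$ be a reduced projective surface over $\mathbb C$, with arbitrary singularities and possibly reducible. Let $A_0(X)$ be the degree zero part of its Levine–Weibel Chow group [LW], and put
$$J^2(X)=\frac{H^3(X,\mathbb C)}{F^2H^3+H^3(X,\mathbb Z(2))}.$$

**Theorem** ([BPW, Main Theorem]). *There is a natural map $\rho\colon A_0(X)\to J^2(X)$ that induces an isomorphism*
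$$A_0(X)_{\rm tors}\cong J^2(X)_{\rm tors}.$$
*In particular, $A_0(X)_{\rm tors}\cong(\mathbb Q/\mathbb Z)^{b_3(X)}$.*

### Earlier proofs

The smooth case is due to Roitman [Ro]; see also Bloch [Bl]. The normal case is due to Collino [Co] and Levine [Le1]. The proof in [BPW] starts from the normal case. It uses Mayer–Vietoris sequences in K-theory, higher Chern classes, and theorems of Merkurjev–Suslin, Gabber and Hoobler.

Biswas and Srinivas [BS] proved the theorem in every dimension. Their work includes moving lemmas for Cartier curves and a new Lefschetz theorem for singular varieties. Mallick [Ma] treated prime-to-$p$ torsion in every characteristic. Krishna [Kr] obtained further results for singular surfaces, including $p$-torsion.

For smooth varieties there are short deductions from deep results: from the Merkurjev–Suslin theorem [CT], and from the Suslin–Voevodsky theorem [SV] (see [SS] and [BVK]).

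### What is new

The statement is that of [BPW]; the proof is new. Let $U$ be the smooth locus of $X$. To each singular $1$-chain $\gamma$ in $U$ we attach a canonical class $\theta_n(\gamma)\in A_0(X)$ with
$$n\,\theta_n(\gamma)=[\partial\gamma],\qquad \rho(\theta_n(\gamma))=\tfrac1n\textstyle\int_\gamma .$$
We show that $\theta_n$ kills the chains swept out by rational equivalences. The theorem then follows in a few lines (§6).

All surfaces are treated at once. We never compare the Chow group of $X$ with that of a normalization or a resolution. We never move a rational equivalence into general position, and we need no vanishing cycles. The main inputs are the divisibility of Jacobians of curves, the implicit function theorem and Poincaré duality. Hodge theory is used only to describe $J^2(X)$ by integrals.

We construct $\rho$ directly. In §7, which the proof does not use, we check that it is the map of [BPW] up to sign.

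Several ingredients have known ancestors. Lemma 1 is the classical rigidity argument (compare [Ro], [Su], [LW]). Lemma 2 is an elementary version of the step done by proper base change in the rigidity theorem of [SV]. The plan of mapping a first homology group onto the torsion is that of [SS] in the smooth case. The trace argument in §5 is Abel's.

## 2. Definitions and standard facts

Points are closed points. Paths and (co)homology refer to the complex topology, with integer coefficients unless stated otherwise.

Let $U$ be the set of points at which $X$ is smooth of dimension $2$, and let $S=X\setminus U$. Thus $\dim S\le1$. Components of $X$ of smaller dimension, if there are any, count as singular, as in [BS] and [ESV].

### The Chow group

A *Cartier curve* is an effective Cartier divisor $C\subset X$ with $C\cap S$ finite. We write $C_i$ for its one-dimensional components, $m_i$ for their multiplicities, and $\nu_i\colon\tilde C_i\to X$ for their normalizations.

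A rational function $f$ on $C_{\rm red}$ is *admissible* if it is nonzero on each component and is a regular unit at each point of $C\cap S$. It induces maps $f_i\colon\tilde C_i\to\mathbb P^1$, and we put
$$\operatorname{div}_Cf=\sum_i m_i\,\nu_{i*}\operatorname{div}f_i .$$

The group $CH_0(X)$ is the group of zero-cycles on $U$ modulo all the $\operatorname{div}_Cf$. This is the usual definition ([LW], [BPW]; see also [Le2, §1]), since units lift from $C_{\rm red}$ to $C$ on affine open sets.

The subgroup $A_0(X)$ consists of the classes of degree zero on each component of $U$. These are exactly the classes $[\partial\gamma]$, where $\gamma$ is a $1$-chain in $U$.

### The chain swept out by a rational equivalence

Let $f$ be admissible on $C$. Let $\Sigma\subset\mathbb C^*$ be the finite set of values that $f$ takes on $C\cap S$ and on the components where it is constant. For $t\in\mathbb P^1\setminus\Sigma$, the fibre
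$$f^*(t)=\sum_i m_i\,\nu_{i*}f_i^*(t)$$
is a zero-cycle on $U$. **Its class does not depend on $t$.** Indeed, for $t\neq\infty$ the function $f-t$ is admissible, with divisor $f^*(t)-f^*(\infty)$.

Choose a finite Galois cover $\tau\colon\bar B\to\mathbb P^1$ that dominates all the nonconstant $f_i$, and let $B=\tau^{-1}(\mathbb P^1\setminus\Sigma)$. List all the $\mathbb P^1$-morphisms $\bar B\to\tilde C_i$, each $m_i$ times, and compose them with $\nu_i$. This gives morphisms $\sigma_1,\dots,\sigma_e\colon B\to U$ with
$$\sum_j\sigma_j(b)=f^*(\tau(b))\qquad(b\in B).\tag{1}$$

Let $\delta$ be a path in $\mathbb P^1\setminus\Sigma$. We always assume that it meets the branch points of $\tau$ at most at its ends. Lift it to a path $\beta$ in $B$ and put
$$f^*\delta=\sum_j\sigma_j\circ\beta .$$
This $1$-chain in $U$ is the sum of all the lifts of $\delta$ to the $\tilde C_i$, with multiplicities $m_i$. If $\delta$ is a loop, then $f^*\delta$ is a cycle. If $\delta$ runs from $\infty$ to $0$, then
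$$\partial(f^*\delta)=\operatorname{div}_Cf.\tag{2}$$

### Facts used

Besides Bertini's theorem, Serre vanishing and basic algebraic topology, we use the following.

**(A)** On a projective curve over $\mathbb C$, possibly singular, the line bundles of degree zero on every component form a divisible group. By the exponential sequence, this group is a quotient of $H^1(\mathcal O)$.

Generalized Jacobians are a special case [Se, Ch. V]. Let $B$ be a smooth connected curve with smooth completion $\bar B$. Write $g\equiv1\ (r)$ if the rational function $g-1$ vanishes to order at least $r$ at every point of $\bar B\setminus B$. Then the degree zero divisors on $B$, modulo the divisors of functions $g\equiv 1\ (r)$, form a divisible group.

**(B)** Any two points of an irreducible variety of positive dimension lie on an irreducible curve [Mu, §6].

**(C)** The following facts of mixed Hodge theory hold ([De]; for duality see [PS, §6.3]).

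- The exact sequences of pairs and Poincaré duality respect mixed Hodge structures, and morphisms are strict for $F$.
- The weights of $H^3(X)$ are at most $3$.
- $F^1H^1(U,\mathbb C)$ is the space of regular $1$-forms on $U$ with logarithmic poles at infinity. These forms are closed, and their pullbacks to smooth curves have at most simple poles at infinity.

## 3. Dividing a moving point by n

Fix $n\ge1$. A *family* on a smooth variety $Y$ is a map $\psi\colon Y\to CH_0(X)$ of the form
$$\psi(y)=\sum_j a_j[\sigma_j(y)],$$
with finitely many integers $a_j$ and morphisms $\sigma_j\colon Y\to U$.

**Lemma 1 (rigidity).** *If $\psi$ is a family and $n\psi$ is constant, then $\psi$ is constant on each connected component of $Y$.*

*Proof.* By (B) and normalization, we may assume that $Y=B$ is a smooth connected curve. Extend $\psi$ linearly to divisors on $B$. We claim that for $r$ large,
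$$\psi(\operatorname{div}g)=0\quad\text{whenever } g\equiv1\ (r).\tag{3}$$

It suffices to prove (3) for a single term $[\sigma(b)]$. If $\sigma$ is constant, it holds because $\operatorname{div}g$ has degree zero. Otherwise let $\Gamma\subset X$ be the closure of $\sigma(B)$. A general hypersurface of large degree through $\Gamma$ cuts out a Cartier curve $C$ in which $\Gamma$ has multiplicity one.

Let $f$ be the norm of $g$ on $\Gamma$, and let $f=1$ on the other components of $C$. All points of $\bar B$ above $S$ lie outside $B$. So by taking $r$ large, independently of $g$, we can make $f-1$ vanish to any prescribed order at the points of the $\tilde C_i$ above $S$. Then $f-1$ lies in the conductor of $C_{\rm red}$ at each point of $C\cap S$, and vanishes there. Hence $f$ is admissible. Since $\operatorname{div}_Cf=\sigma_*\operatorname{div}g$ by [Fu, Prop. 1.4], this proves (3).

Now let $b,b'\in B$. By (A) we can write $b-b'=nD+\operatorname{div}g$, with $\deg D=0$ and $g\equiv1\ (r)$. Therefore $\psi(b)-\psi(b')=(n\psi)(D)=0$. ∎

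An *$n$-chart* is an étale morphism $\pi\colon V\to U$, together with a family $q$ on $V$, such that
$$n\,q(v)-[\pi(v)]\quad\text{is independent of } v\in V.$$

**Lemma 2 (local division).** *Every $x\in U$ lies in the image of an $n$-chart.*

*Proof.* We divide by $n$ on one curve through $x$, and then deform the result in a pencil.

*The pencil.* Embed $X$ in projective space. Let $\ell$ be a general linear form vanishing at $x$. By Bertini, $C=X\cap\{\ell=0\}$ is a Cartier curve and $C\cap U$ is smooth. Let $h$ be a general linear form. Then $h(x)\ne0$, and $Z=X\cap\{\ell=h=0\}$ is a finite subscheme of $U$. Choose $x_0\in Z$ on the component of $C$ through $x$.

For $v$ in a small affine neighbourhood $V\subset U$ of $x$, the hyperplane section
$$C_v=X\cap\{\ell=(\ell/h)(v)\cdot h\}$$
is a Cartier curve that contains $v$ and $x_0$ as smooth points. We have $C_x=C$ and $C_v\cap\{h=0\}=Z$.

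Let $\mathcal C\subset X\times V$ be the total space of these curves. The sections $v\mapsto v$ and $v\mapsto x_0$ lie in the smooth locus of $\mathcal C\to V$. They therefore define a line bundle $L$ on $\mathcal C$ with $L|_{C_v}=\mathcal O_{C_v}(v-x_0)$.

*Division on $C$.* By (A), $L|_C\cong M^{n}$ for some line bundle $M$ on $C$. By Serre vanishing and Bertini, the following hold for $k$ large.

1. $H^1(C,M(k))=0$.
2. $M(k)$ has a section $P$ whose zeros $w_1,\dots,w_N$ are simple and lie in $U$.
3. Some finite-dimensional subspace $E\subset H^0(\mathcal C,L(nk))$ maps onto $H^0(C,M(k)^{n})$.

Choose $s_0\in E$ restricting to $P^n$.

*Deformation.* Consider the tuples $(v,s,y_1,\dots,y_N)$, where $v\in V$, $s\in E$, and the $y_j$ are distinct smooth points of $C_v\cap U$. They form a variety that is smooth over $V$. Let $T$ be the subscheme on which $s|_{C_v}$ vanishes to order at least $n$ at every $y_j$. In local trivializations, and with a local coordinate $\zeta$ along the curves, $T$ is given by the $nN$ equations
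$$\frac{\partial^i s}{\partial\zeta^i}(y_j)=0\qquad(0\le i\le n-1,\quad 1\le j\le N).$$

At the point $o=(x,s_0,w_1,\dots,w_N)$, these equations have independent differentials even when $v$ is held fixed:

- Moving $y_j$ changes, to first order, the equation $(n-1,j)$ and no other. This is because $P^n$ vanishes to order exactly $n$ at $w_j$.
- Moving $s$ changes the equations with $i\le n-2$ arbitrarily. This follows from 1, 3 and the exact sequence
$$0\to M(k)\xrightarrow{\,P^{n-1}\,}M(k)^n\to M(k)^n|_{(n-1)\sum w_j}\to0 .$$

So $T\to V$ is smooth at $o$. Hence it has a section through $o$ over some étale neighbourhood $\pi\colon V'\to V$ of $x$. Write $s$ and $y_j$ for the components of this section.

On $\mathcal C\times_VV'$ we may regard $s$ as a section of $L(nk)(-n\sum y_j)$. As such it has no zero on the central fibre $C$. By properness it has no zero at all, once we shrink $V'$. So for $v'\in V'$ and $v=\pi(v')$, the function $s/h^{nk}$ on $C_v$ is admissible, with divisor
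$$n\sum_j y_j(v')-v+x_0-nkZ .$$
Thus $q(v')=\sum_j[y_j(v')]$ makes $V'$ an $n$-chart. ∎

## 4. Dividing a path by n

**Proposition 3.** *There are homomorphisms $\theta_n$, for $n\geq 1$, from the singular $1$-chains of $U$ to $A_0(X)$, with the following properties.*

(a) *$\theta_n$ vanishes on boundaries, and so is defined on $H_1(U)$.*

(b) *$n\,\theta_n(\gamma)=[\partial\gamma]$, and $m\,\theta_{mn}=\theta_n$ for all $m\ge1$.*

(c) *$\theta_n(f^*\delta)=0$ for all $f$ and $\delta$ as in §2.*

*Proof.* Suppose that a path $\gamma$ lifts to a path $\tilde\gamma$ in an $n$-chart $(V,\pi,q)$. Put
$$\theta_n(\gamma)=q(\tilde\gamma(1))-q(\tilde\gamma(0))\in A_0(X).$$
A second lift, to a chart $(V',\pi',q')$, gives a path in $V\times_UV'$. On this smooth variety $q-q'$ is a family and $n(q-q')$ is constant. By Lemma 1, the two lifts give the same value.

Étale maps are local homeomorphisms. So by Lemma 2, any path can be cut into pieces that lift to charts. Define $\theta_n(\gamma)$ as the sum over the pieces. Passing to a common refinement shows that the sum does not depend on the cuts. Extend $\theta_n$ linearly.

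(a) The boundary of a triangle that lifts to a chart is clearly killed. Any singular $2$-simplex can be subdivided into such triangles, and the interior edges cancel.

(b) The first formula follows from the definition of a chart. For the second, if $(V,\pi,q)$ is an $mn$-chart, then $(V,\pi,mq)$ is an $n$-chart.

(c) Write $f^*\delta=\sum_j\sigma_j\circ\beta$ as in §2. After cutting $\beta$ into pieces, we may assume that each $\sigma_j\circ\beta$ lifts to a chart $(V_j,\pi_j,q_j)$. Together, these lifts give a path in
$$B'=\{(b,v_1,\dots,v_e)\ :\ \sigma_j(b)=\pi_j(v_j)\text{ for all }j\}.$$
The variety $B'$ is étale over $B$, hence smooth. It carries the family $\psi=\sum_jq_j(v_j)$, and $\theta_n(f^*\delta)$ is the change of $\psi$ along our path.

By (1), $n\psi$ differs by a constant from $[f^*(\tau(b))]$, which is itself constant. By Lemma 1, $\psi$ does not change along the path. ∎

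## 5. The Abel–Jacobi map

Poincaré duality gives $H_1(U)\cong H^3_c(U)=H^3(X,S)$. Since $H^3(S)=0$, there is an exact sequence
$$H^2(S)\xrightarrow{\ d\ }H_1(U)\longrightarrow H^3(X)\longrightarrow0 .$$
Let $K\subset H_1(U)$ be the image of $d$, so that $H^3(X)=H_1(U)/K$.

**Lemma 4.** *$K$ is the subgroup generated by the classes $f^*\delta$, where $f$ is an admissible function on a Cartier curve and $\delta$ is a small circle around a point of $\Sigma$.*

*Proof.* Let $C$ be a Cartier curve and $p\in C\cap S$. Define the *link* $\lambda(C,p)\in H_1(U)$ as the sum of small positive circles around the points of $\nu_i^{-1}(p)\subset\tilde C_i$, taken over all $i$ with multiplicities $m_i$.

If $\delta$ bounds a small disc $\Delta$ around $t\in\Sigma$, then in $H_1(U)$ we have
$$f^*\delta=\sum_{p\in C\cap S,\ f(p)=t}\lambda(C,p).$$
Indeed, the difference bounds the chain $\sum m_i\,f_i^{-1}(\Delta)$ with small discs around the points above $S$ removed. Moreover, every $C$ has an admissible $f$ that takes distinct values at the points of $C\cap S$. So the classes $f^*\delta$ generate the same subgroup as the links. It remains to show that the links generate $K$.

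The group $H^2(S)$ has a basis $e_k$ dual to the one-dimensional components $S_k$ of $S$. Let $u\in H^2(X,X\setminus C)$ be the class of the Cartier divisor $C$, that is, the pullback of the Thom class of $\mathcal O(C)$ by its canonical section. Cup product with $u$ maps the cohomology sequence of $(C,C\cap S)$ to that of $(X,S)$. This gives a square that commutes up to sign:
$$\begin{array}{ccc}
H^0(C\cap S)&\longrightarrow&H^1_c(C\cap U)\\
\downarrow&&\downarrow\\
H^2(S)&\xrightarrow{\ d\ }&H^3_c(U)\cong H_1(U).
\end{array}$$

Follow the characteristic function of $p$ around the square.

- On $S_k$, the class $u$ counts the zeros of a local equation of $C$. So the left arrow gives $\sum_k(C\cdot S_k)_p\,e_k$, where $(C\cdot S_k)_p$ is the local intersection number.
- The top arrow gives a class whose pullback to $\nu_i^{-1}(U)$ is dual, up to sign, to the circles around $\nu_i^{-1}(p)$. On $U$, the class $u$ is dual to $\sum m_i[C_i\cap U]$ (see [Fu, Ch. 19]). So the right arrow then gives $\pm\lambda(C,p)$.

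Hence
$$\lambda(C,p)=\pm\sum_k(C\cdot S_k)_p\;d(e_k).$$
In particular, every link lies in $K$. Conversely, a general hyperplane section $C$ meets $S_k$ transversally at some point $p$ that lies on no other component of $S$. Then $d(e_k)=\pm\lambda(C,p)$. ∎

### The Jacobian in terms of integrals

Put
$$\Omega=\Big\{\omega\in F^1H^1(U,\mathbb C)\ :\ \int_\alpha\omega=0\text{ for all }\alpha\in K\Big\}.$$
A $1$-chain $\gamma$ in $U$ defines an element $\int_\gamma$ of the dual space $\Omega^\vee$. Let $\Lambda\subset\Omega^\vee$ be the group of periods $\int_\alpha$, for $\alpha\in H_1(U)$.

By (C), $F^2H^3_c(U)$ is the annihilator of $F^1H^1(U)$, and it maps onto $F^2H^3(X)$. Therefore $H^3(X,\mathbb C)/F^2=\Omega^\vee$, and
$$J^2(X)=\Omega^\vee/\Lambda .$$

The weights of $H^3(X)$ are at most $3$, so $F^2\cap\overline{F^2}=0$ in $H^3(X,\mathbb C)$. Thus $H^3(X,\mathbb R)$ injects into $\Omega^\vee$. It follows that $\Lambda$ is discrete of rank $b_3(X)$, and that for $\alpha\in H_1(U)$,
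$$\textstyle\int_\alpha=0\quad\Longrightarrow\quad m\alpha\in K\ \text{ for some } m\ge1.\tag{4}$$

**Lemma 5.** *The formula $\rho([\partial\gamma])=\int_\gamma \bmod\Lambda$ defines a homomorphism $\rho\colon A_0(X)\to J^2(X)$. For every $1$-chain $\gamma$ in $U$,*
$$\rho(\theta_n(\gamma))=\tfrac1n\textstyle\int_\gamma\ \bmod\Lambda.\tag{5}$$

*Proof.* Modulo $\Lambda$, the functional $\int_\gamma$ depends only on the zero-cycle $\partial\gamma$. By (2), $\rho$ is therefore well defined provided that $\int_{f^*\delta}\omega=0$ for all $\omega\in\Omega$. We have
$$\int_{f^*\delta}\omega=\int_\delta\eta,\qquad\text{where }\ \eta=\sum_{f_i\text{ nonconstant}}m_i\operatorname{Tr}_{f_i}(\nu_i^*\omega).$$
The form $\eta$ on $\mathbb P^1$ is regular outside $\Sigma$ and has at most simple poles. Its residues vanish, by Lemma 4 and the definition of $\Omega$. So $\eta$ is regular on $\mathbb P^1$, and hence zero.

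To prove (5), we may assume that $\gamma$ is a path with a lift $\tilde\gamma$ to a chart, where $q=\sum a_j[\sigma_j]$. Let $\gamma_t$ and $\tilde\gamma_t$ be the restrictions to $[0,t]$. Consider
$$\rho(\theta_n(\gamma_t))-\frac1n\int_{\gamma_t}\;=\;\sum_ja_j\int_{\sigma_j\circ\tilde\gamma_t}-\ \frac1n\int_{\gamma_t}\quad\in\ \Omega^\vee/\Lambda .$$
This element depends continuously on $t$ and vanishes at $t=0$. By Proposition 3(b) it is killed by $n$, so it lies in the finite group $\frac1n\Lambda/\Lambda$. It therefore vanishes for all $t$. ∎

## 6. Proof of the Theorem

**Surjectivity.** A torsion point of $\Omega^\vee/\Lambda$ has the form $\frac1n\int_\alpha$ with $\alpha\in H_1(U)$. By (5) it equals $\rho(\theta_n(\alpha))$. The class $\theta_n(\alpha)$ is torsion, since $n\,\theta_n(\alpha)=[\partial\alpha]=0$.

**Injectivity.** Let $a=[\partial\gamma]\in A_0(X)$ satisfy $na=0$. By the definition of $CH_0(X)$ and by (2), there are finitely many $f_k$ and $\delta_k$ such that
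$$\alpha=n\gamma-\sum_kf_k^*\delta_k$$
is a $1$-cycle. By Proposition 3(b) and (c),
$$\theta_n(\alpha)=n\,\theta_n(\gamma)=a .$$

Now suppose that $\rho(a)=0$. By (5), $\frac1n\int_\alpha=\int_{\alpha'}$ for some $\alpha'\in H_1(U)$. Since $\theta_n(n\alpha')=0$, we may replace $\alpha$ by $\alpha-n\alpha'$ and assume that $\int_\alpha=0$. By (4), $m\alpha\in K$ for some $m\ge1$. By Lemma 4 and Proposition 3(c), $\theta_{mn}$ vanishes on $K$. Hence
$$a=\theta_n(\alpha)=\theta_{mn}(m\alpha)=0 .$$

So $\rho$ is an isomorphism on torsion, with inverse $\frac1n\int_\alpha\mapsto\theta_n(\alpha)$. Finally,
$$J^2(X)_{\rm tors}=\Lambda\otimes\mathbb Q/\mathbb Z\cong(\mathbb Q/\mathbb Z)^{b_3(X)}.\qquad∎$$

## 7. Agreement with the map of [BPW]

The definition of $\rho$ involves no choices. In [BPW], the Abel–Jacobi image of a degree zero cycle $z=\sum n_x\,x$ is defined differently, as the Deligne Chern class
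$$c_2\Big(\sum n_x[\mathcal O_x]\Big)\in J^2(X)\subset H^4_{\mathcal D}(X,\mathbb Z(2)).$$
The two maps agree up to a universal sign. The argument is the usual one from the smooth case, and we recall it for completeness.

Let $W\subset U$ be the support of $z$, and write $z=\partial\gamma$. The Chern class lifts to Deligne cohomology with supports in $W$ (see [Gi] for Chern classes with supports). Because $W$ consists of smooth points,
$$H^4_{\mathcal D,W}(X,\mathbb Z(2))=H^4_W(X,\mathbb Z(2))=\mathbb Z^W.$$
The lifted class is therefore the topological one, which is $-z$ by the Koszul resolution of $\mathcal O_x$.

The image of $z\in H^4_{\mathcal D,W}(X,\mathbb Z(2))$ in $J^2(X)$ is represented by $\pm(\xi-\xi')$. Here
$$\xi\in H^3(X\setminus W,\mathbb Z(2))\quad\text{and}\quad\xi'\in F^2H^3(X\setminus W,\mathbb C)$$
are any two classes with coboundary $z$. This is a formal consequence of the exact sequences of the pair $(X,X\setminus W)$; compare [EV, §7].

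After a Tate twist, duality identifies the sequences of mixed Hodge structures
$$H^3(X,S)\to H^3(X\setminus W,S)\to H^4_W(X)\qquad\text{and}\qquad H_1(U)\to H_1(U,W)\to H_0(W).$$
So we may take $\xi$ to be the image of $\gamma$. By strictness, we may take $\xi'$ to be the image of a class $\gamma'\in F^0H_1(U,W;\mathbb C)$ with boundary $z$. The class $\gamma'$ annihilates $F^1H^1(U,W)$, which contains the logarithmic $1$-forms. Hence $\xi-\xi'$ acts on $\Omega$ as $\int_\gamma$, as required.

## References

[BPW] L. Barbieri-Viale, C. Pedrini, C. Weibel, *Roitman's theorem for singular complex projective surfaces*, Duke Math. J. 84 (1996), 155–190.

[BVK] L. Barbieri-Viale, B. Kahn, *On the derived category of 1-motives*, Astérisque 381 (2016).

[BS] J. Biswas, V. Srinivas, *Roitman's theorem for singular projective varieties*, Compositio Math. 119 (1999), 213–237.

[Bl] S. Bloch, *Torsion algebraic cycles and a theorem of Roitman*, Compositio Math. 39 (1979), 107–127.

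[Co] A. Collino, *Torsion in the Chow group of codimension two: the case of varieties with isolated singularities*, J. Pure Appl. Algebra 34 (1984), 147–153.

[CT] J.-L. Colliot-Thélène, *Cycles algébriques de torsion et K-théorie algébrique*, in Lecture Notes in Math. 1553, Springer, 1993.

[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971), 5–57, and 44 (1974), 5–77.

[ESV] H. Esnault, V. Srinivas, E. Viehweg, *The universal regular quotient of the Chow group of points on projective varieties*, Invent. Math. 135 (1999), 595–664.

[EV] H. Esnault, E. Viehweg, *Deligne–Beilinson cohomology*, in *Beilinson's Conjectures on Special Values of L-Functions*, Academic Press, 1988.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gi] H. Gillet, *Riemann–Roch theorems for higher algebraic K-theory*, Adv. Math. 40 (1981), 203–289.

[Kr] A. Krishna, *Torsion in the 0-cycle group with modulus*, Algebra Number Theory 12 (2018), 1431–1469.

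[Le1] M. Levine, *Torsion zero-cycles on singular varieties*, Amer. J. Math. 107 (1985), 737–757.

[Le2] M. Levine, *Riemann–Roch for 0-cycles on a singular variety*, arXiv:2609.32599 (2026).

[LW] M. Levine, C. Weibel, *Zero cycles and complete intersections on singular varieties*, J. reine angew. Math. 359 (1985), 106–120.

[Ma] V. M. Mallick, *Roitman's theorem for singular projective varieties in arbitrary characteristic*, J. K-Theory 3 (2009), 501–531.

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[PS] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

[Ro] A. A. Roitman, *The torsion of the group of 0-cycles modulo rational equivalence*, Ann. of Math. 111 (1980), 553–569.

[Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.

[SS] M. Spieß, T. Szamuely, *On the Albanese map for smooth quasi-projective varieties*, Math. Ann. 325 (2003), 1–17.

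[Su] A. Suslin, *On the K-theory of algebraically closed fields*, Invent. Math. 73 (1983), 241–245.

[SV] A. Suslin, V. Voevodsky, *Singular homology of abstract algebraic varieties*, Invent. Math. 123 (1996), 61–94.
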